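\documentclass{amsart}
\title{A short proof that Van Douwen MAD families exist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\renewcommand{\qedsymbol}{$\dashv$}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\IA}{\I_0(\A)}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\dom}{dom}
\begin{document}
\maketitle

\section{A Van Douwen MAD family from Zorn's lemma}

\begin{Def}
A partial function is a function from a subset of $\omega$ (possibly all of $\omega$) to $\omega$, identified with its graph. A family of infinite partial functions is a.d.\ if distinct members have finite intersection. A Van Douwen MAD family is an a.d.\ family $\A \subset \omega^\omega$ such that every infinite partial function has infinite intersection with some member of $\A$.
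\end{Def}

Van Douwen asked whether ZFC proves that such families exist; see Problem 4.2 of Miller~\cite{Mi}. Zhang~\cite{Z} obtained them by forcing, and Raghavan~\cite{R} settled the problem by constructing one of size $\cont$ in ZFC. His proof starts from Bartoszy\'nski's characterization of $\non(\mathcal{M})$~\cite{Bar}, strengthens it through a series of lemmas on slaloms, and then runs two recursions of length $\non(\mathcal{M})$. Later papers, such as \cite{RS, S1, S2}, quote his theorem, and we know of no other proof of it.

In this section we will prove Raghavan's theorem from one application of Zorn's lemma and one explicit formula. We use no cardinal invariants, slaloms or transfinite recursion, and no result from the literature. Zorn's lemma gives a maximal a.d.\ family of \emph{partial} functions, so the only difficulty is to make its members total. We let each partial member take its missing values from a total member. This leaves a gap in the total member, which is filled from a second total member, and so on forever. Nothing is added and nothing is discarded, so maximality is preserved.

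The ingredients are old. Completing a partial function with values from an a.d.\ family of total functions is a step in \cite{R}, and also in the Borel maximal eventually different family of Horowitz and Shelah~\cite{HS}. In both constructions the unused part of the total function is dropped. Our contribution is to pass this part on, by the shift familiar from Hilbert's hotel and the Cantor--Bernstein theorem. The total functions come from the classical binary tree construction, which is used in \cite{R} as well.

\begin{Lemma} \label{lem:tree}
There is an a.d.\ family $\{e_x : x \in 2^\omega\} \subset \omega^\omega$ of size $\cont$.
\end{Lemma}

\begin{proof}
Fix an injection $c : 2^{<\omega} \to \omega$ and put $e_x(k) = c(x \restrict k)$. If $x(j) \neq y(j)$, then $e_x(k) \neq e_y(k)$ for all $k > j$.
\end{proof}

The next lemma carries out the shift.

\begin{Lemma} \label{lem:shift}
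Let $\B$ be an a.d.\ family of infinite partial functions, $\cont$ of which are total. There is an a.d.\ family $\A \subset \omega^\omega$ of size $\cont$ such that each member of either family is covered by at most two members of the other.
\end{Lemma}

\begin{proof}
Split the total members of $\B$ into pieces $\B_0, \B_1, \dotsc$ of size $\cont$, and add the remaining members, of which there are at most $\cont$, to $\B_0$. List each $\B_n$ without repetitions as $\{f^\xi_n : \xi < \cont\}$. For $\xi < \cont$ and $n, k \in \omega$ define
\[
h^\xi_n(k) =
\begin{cases}
f^\xi_n(k) & \text{if } k \in \dom(f^\xi_0),\\
f^\xi_{n+1}(k) & \text{otherwise.}
\end{cases}
\]
Each $h^\xi_n$ is total, because $f^\xi_1, f^\xi_2, \dotsc$ are. Let $\A = \{h^\xi_n : \xi < \cont,\ n \in \omega\}$. The covering property holds since
\[
f^\xi_0 \subset h^\xi_0, \qquad
f^\xi_{n+1} \subset h^\xi_n \cup h^\xi_{n+1}, \qquad
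h^\xi_n \subset f^\xi_n \cup f^\xi_{n+1}.
\]
If $\xi \neq \eta$, then for all $n$ and $m$ the last inclusion gives
\[
h^\xi_n \cap h^\eta_m \subset (f^\xi_n \cup f^\xi_{n+1}) \cap (f^\eta_m \cup f^\eta_{m+1}).
\]
If $n \neq m$, then, as $h^\xi_n(k)$ and $h^\xi_m(k)$ always fall under the same case of the definition,
\[
h^\xi_n \cap h^\xi_m \subset (f^\xi_n \cap f^\xi_m) \cup (f^\xi_{n+1} \cap f^\xi_{m+1}).
\]
Both right hand sides are finite because $\B$ is a.d. So the $h^\xi_n$ have pairwise finite intersections. In particular they are distinct, and $|\A| = \cont$.
\end{proof}

\begin{Theorem}[Raghavan~\cite{R}] \label{thm:main}
Van Douwen MAD families of cardinality $\cont$ exist.
\end{Theorem}

\begin{proof}
The union of a chain of a.d.\ families is a.d. So by Zorn's lemma the family of Lemma~\ref{lem:tree} extends to a maximal a.d.\ family $\B$ of infinite partial functions. Let $\A$ be given by Lemma~\ref{lem:shift}, and let $p$ be an infinite partial function. By maximality, $p \cap f$ is infinite for some $f \in \B$. Choose $h, h' \in \A$ with $f \subset h \cup h'$. Then $p \cap h$ or $p \cap h'$ is infinite.
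\end{proof}

\section{Ideals associated with MAD families in $\omega^\omega$}

The proof of Theorem~\ref{thm:main} is complete. We now give a second application of Lemma~\ref{lem:shift}, to an ideal introduced in \cite{R}.

\begin{Def}
For an a.d.\ family $\A \subset \omega^\omega$, let $\IA$ consist of those $a \subset \omega$ for which some $p : a \to \omega$ has finite intersection with every member of $\A$. We call $\A$ MAD in $\omega^\omega$ if $\omega \notin \IA$.
\end{Def}

Thus $\A$ is Van Douwen MAD exactly when $\IA$ is the ideal of finite sets. Schembecker showed that every proper ideal containing the finite sets has the form $\IA$, first under CH~\cite{S1} and then under MA($\sigma$-centered)~\cite{S2}. He asked in \cite{S1} whether there is always a MAD family for which $\IA$ is a maximal ideal. We will realize every such ideal in ZFC, which gives a positive answer.

We need one more fact about the functions $e_x$ defined in the proof of Lemma~\ref{lem:tree}. It is a special case of a theorem on analytic a.d.\ families that is derived in \cite{R} from Mathias~\cite{M}, but it has a short direct proof.

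\begin{Lemma} \label{lem:escape}
Let $p$ be a partial function such that $p \cap e_x$ is infinite for infinitely many $x \in 2^\omega$. There is an infinite $q \subset p$ such that $q \cap e_y$ is finite for all $y \in 2^\omega$.
\end{Lemma}

\begin{proof}
By compactness of $2^\omega$, there is a sequence $\langle x_i : i \in \omega \rangle$ converging to some $x$ such that, for each $i$, $x_i \neq x$ and $p \cap e_{x_i}$ is infinite. Choose $k_0 < k_1 < \dotsb$ in $\dom(p)$ with $p(k_i) = e_{x_i}(k_i)$ and $x_i \restrict k_i \neq x \restrict k_i$. Put $q = p \restrict \{k_i : i \in \omega\}$. If $q \cap e_y$ were infinite, then $y \restrict k_i = x_i \restrict k_i$ for infinitely many $i$. Passing to the limit gives $y = x$, contrary to the choice of the $k_i$.
\end{proof}

\begin{Theorem} \label{thm:ideals}
Let $\I$ be a proper ideal on $\omega$ containing all finite sets. There is a family $\A$ of size $\cont$ which is MAD in $\omega^\omega$ and satisfies $\IA = \I$.
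\end{Theorem}

\begin{proof}
Choose distinct $x_a \in 2^\omega$ with $x_a(0) = 0$, for $a \in \I$, and put $w_a = e_{x_a} \restrict a$. Call a partial function \emph{admissible} if it has finite intersection with every $w_a$. The functions $e_x$ with $x(0) = 1$ are admissible. By Zorn's lemma they all belong to some $\B$ which is maximal among a.d.\ families of infinite admissible partial functions. Let $\A$ be given by Lemma~\ref{lem:shift}.

Each member of $\A$ is covered by at most two members of $\B$, and so is admissible. Hence $w_a$ witnesses $a \in \IA$, for every $a \in \I$.

Conversely, let $b \subset \omega$ with $b \notin \I$, and let $p : b \to \omega$. We claim that $p$ has an infinite admissible subset $q$. Let $S = \{a \in \I : p \cap w_a \text{ is infinite}\}$. If $S$ is infinite, Lemma~\ref{lem:escape} provides $q$. If $S$ is finite, then $\bigcup S \in \I$, so $b \setminus \bigcup S$ is infinite and we can take $q = p \restrict (b \setminus \bigcup S)$. By maximality, $q$ has infinite intersection with a member of $\B$, and hence with a member of $\A$. As $p$ was arbitrary, $b \notin \IA$.

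Therefore $\IA = \I$, and $\A$ is MAD in $\omega^\omega$ because $\omega \notin \I$.
\end{proof}

\begin{Cor}
There is a family $\A$, MAD in $\omega^\omega$, such that $\IA$ is a maximal ideal.
\end{Cor}

\begin{proof}
Apply Theorem~\ref{thm:ideals} to the dual ideal of a non-principal ultrafilter.
\end{proof}

\end{document}
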